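\documentclass{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\JA}{\mathcal{J}_{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\tp}{^\top}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{assumpt}[theo]{Assumption}
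\numberwithin{equation}{section}

\title{The Stochastic Subgradient Method without a Chain Rule:\\ A Sharp Noise Threshold for Lipschitz Optimization,\\ with Application to the Stiefel Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence theorems for the stochastic subgradient method assume that the objective admits a chain rule along curves, and usually also a Sard property. We determine what the method does on arbitrary Lipschitz functions when the subgradients carry isotropic Gaussian noise of level $\sigma$. If the objective is $L$-Lipschitz and $\sigma/L$ is large, almost every bounded run has a cluster point with a Clarke subgradient of norm $O(L^3/\sigma^2)$. A planar example shows that this order is attained. Hence no fixed noise level suffices for stationarity, while a level that tends to infinity does. If the stepsizes satisfy $\sum_k\eta_k\sigma_k^{-4}<\infty$, then for every locally Lipschitz objective the function values of a bounded run converge and all its cluster points are stationary, almost surely. These results rest on a new descent inequality, which also gives a finite-time bound for Goldstein stationarity. As an application, we obtain a retraction-free subgradient method over the Stiefel manifold whose convergence requires nothing of the objective beyond local Lipschitz continuity.
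\end{abstract}

\section{Introduction}

We study subgradient methods for objectives that are only known to be locally Lipschitz. Our starting point is the problem
\begin{equation}\label{OCP}\tag{OCP}
\min_{X\in\R^{n\times p}}\ f(X)\qquad\text{s.t.}\quad X\tp X=I_p,
\end{equation}
whose feasible set is the Stiefel manifold $\mathcal S_{n,p}$. Hu, Xiao, Liu and Toh \cite{HXLT} proved that, for every locally Lipschitz $f$, the stationary points of \ref{OCP} are exactly the nearly feasible stationary points of
\begin{equation}\label{NCDF}\tag{NCDF}
h(X):=f(\A(X))+\frac\beta4|X\tp X-I_p|^2,\qquad
\A(X):=\frac18X\big(15I_p-10X\tp X+3(X\tp X)^2\big).
\end{equation}
The constraint thus disappears, and what remains is a Lipschitz function on a Euclidean space. For such a function $f:\R^d\to\R$, the basic algorithm is the stochastic subgradient method
\begin{equation}\label{SGD}\tag{SGD}
x_{k+1}=x_k-\eta_k(G_k+\sigma_k\xi_k),\qquad k\ge1.
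\end{equation}
Here $G_k$ is a bounded stochastic subgradient at $x_k$, and $\sigma_k\xi_k$ is Gaussian noise, which may come from the oracle or be added by the user.

Although the reformulation \ref{NCDF} covers all locally Lipschitz functions, the convergence theory in \cite{HXLT} does not. Following Davis, Drusvyatskiy, Kakade and Lee \cite{DDKL}, it needs two further hypotheses. The first is a \emph{chain rule}: along every absolutely continuous curve $\gamma$, for almost every $t$, one has $(f\circ\gamma)'(t)=\inner{g,\gamma'(t)}$ for all $g\in\partial f(\gamma(t))$. The second is the \emph{weak Sard property}: the stationary values have empty interior. The authors of \cite{HXLT} point out that they know of no technique for analyzing the method without the chain rule. This paper supplies such a technique and identifies its exact range of validity.

\subsection{Existing works}

\paragraph{Subgradient methods for structured objectives}
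Whether the stochastic subgradient method has any guarantee on locally Lipschitz functions is the question raised in \cite{DDKL}. It is answered there under the two hypotheses above, which hold for definable functions. The theory has been extended to automatic differentiation \cite{BP} and to functions without the Sard property \cite{BPR}, always with a chain rule. For semialgebraic functions, convergence of the iterates \cite{LS} and convergence rates \cite{CS} have been obtained recently. Over the Stiefel manifold, subgradient methods have also been analyzed for weakly convex \cite{Li} and composite \cite{Cui} objectives.

\paragraph{Counterexamples}
Daniilidis and Drusvyatskiy \cite{DD} constructed Lipschitz functions with bounded subgradient sequences that miss all stationary points. These sequences are noise-free and use a particular selection of subgradients. They leave open whether noise, which keeps the iterates at points of differentiability, restores convergence. R\'ios-Zertuche \cite{RZ} showed that a chain rule alone guarantees neither convergence of the values nor stationarity of all cluster points.

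\paragraph{Other methods for Lipschitz objectives}
Guarantees for general Lipschitz functions are known for other algorithms. Smoothing methods \cite{ENW} query the oracle at auxiliary points whose distance from the iterate is much larger than the step. Methods that average many gradients, or use long momentum, find $(\delta,\epsilon)$-Goldstein stationary points with $O(\delta^{-1}\epsilon^{-3})$ oracle calls \cite{Zhang,CMO,ZC}, and this is optimal \cite{Kor}. None of these analyses applies to \ref{SGD}, which has no memory and queries the oracle only at the iterate.

\paragraph{Langevin methods}
With growing $\sigma_k$, \ref{SGD} is the annealing scheme that Gelfand and Mitter \cite{GM} studied for smooth functions. It is also an Euler scheme for a diffusion with measurable drift, for which error bounds on finite time intervals are available \cite{BJ}. We need an estimate that is valid over unbounded time and at vanishing temperature.

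\subsection{Motivation}

It is natural to regard the noise as smoothing $f$ at radius $\rho=\eta\sigma$, as in \cite{KLY}. This view does not yield descent. The smoothed function has curvature of order $L/\rho$, and a step has length of order $\rho$. The error in the usual descent lemma is therefore $L\rho=\eta L\sigma$. For $\sigma\ge L$ it exceeds the largest possible gain $\eta L^2$, however small $\eta$ is.

We use another property of the noise. The diffusion $dx=-\nabla f\,dt+\sqrt T\,dB$ preserves the measure $e^{-2f/T}dx$, and this makes a large increase of $f$ unlikely. The invariance needs only the chain rule for weak derivatives, which every Lipschitz function satisfies. The iteration \ref{SGD}, with $T=\eta\sigma^2$, does not preserve this measure, and the defect acts as a force that can push the iterates uphill. We show that the first two orders of this force cancel and that the third does not.

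\subsection{Contribution}

Our main tool is the following descent inequality (Theorem \ref{Thm_descent}). For every $L$-Lipschitz $f$, with high probability,
\[
f(x_l)+\frac{|x_l-x_m|^2}{C\sum_{k=m}^{l-1}\eta_k}\ \le\ f(x_m)+C\sum_{k=m}^{l-1}\eta_k\Big(\frac{L^3}{\sigma_k^2}\Big)^2+C\eta_m\sigma_m^2\cdot(\text{a logarithmic factor}).
\]
Under mild conditions on the schedule, we obtain the following results for bounded runs.
\begin{itemize}
\item If $\sum_k\eta_k\sigma_k^{-4}<\infty$, the values converge and every cluster point is Clarke stationary, for every locally Lipschitz $f$ (Theorem \ref{Thm_conv} and Corollary \ref{Cor_local}). This is the conclusion of \cite{DDKL} with both hypotheses on $f$ removed. For $\eta_k\sim1/k$ it is enough to take $\sigma_k\sim(\log k)^{1/3}$. Theorem \ref{Thm_stiefel} gives the same conclusion for \ref{OCP}, where boundedness is automatic.
\item If $\sigma_k\to\sigma$ with $\sigma/L$ large, some cluster point satisfies $\dist(0,\partial f)\le CL^3/\sigma^2$ (Theorem \ref{Thm_conv}). On a planar function, all cluster points satisfy $\dist(0,\partial f)\ge cL^3/\sigma^2$ with probability arbitrarily close to one (Theorem \ref{Thm_lower}). So the method has a stationary cluster point on all Lipschitz functions if and only if $\sigma_k\to\infty$.
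\item With constant $\eta$ and $\sigma$, the method finds a $(\delta,\epsilon)$-Goldstein stationary point within $\widetilde O(\delta^{-1}\epsilon^{-4})$ iterations (Theorem \ref{Thm_complexity}). This is slower than the optimal rate, and its constant depends on $d$. To our knowledge it is the first such bound for \ref{SGD} itself.
\end{itemize}

The proofs borrow several ideas. The use of exponentially tilted $L^2$ norms is Davies' method for heat kernel bounds \cite{Dav}. Observing the chain halfway through the noise step is suggested by the scheme of Leimkuhler and Matthews \cite{LM}. The example is a discrete relative of the Brownian ratchets of statistical physics \cite{Rei}.

\subsection{Notations}

We write $|\cdot|$ for the Euclidean or Frobenius norm. The letters $C,c,C_0,C_1,C_2$ denote positive constants that depend only on $d$; the values of $C$ and $c$ may change from line to line. For \ref{SGD} we set
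\[
\rho_k:=\eta_k\sigma_k,\qquad T_k:=\eta_k\sigma_k^2,\qquad \tau_{m,l}:=\sum_{k=m}^{l-1}\eta_k .
\]
The heat semigroup is $P_tg(x):=\E\,g(x+\sqrt t\,\xi)$ with $\xi$ standard Gaussian, and $P:=P_1$, $Q:=P_{1/2}$. The divergence of a matrix field is taken row by row. We put $\nabla f:=0$ where $f$ is not differentiable. For matrices, $\Phi(M):=(M+M\tp)/2$, $\Omega_r:=\{X:|X\tp X-I_p|\le r\}$, and $\JA(X)$ is the Jacobian of $\A$.

\subsection{Organization}

Section 2 states the definitions and assumptions. Section 3 proves the descent inequality. Section 4 derives the convergence and complexity results and treats the Stiefel manifold. Section 5 constructs the matching example, and Section 6 concludes.

\section{Preliminaries}

\subsection{Definitions}

\begin{defin}[\cite{Clarke,Zhang}]
Let $f$ be locally Lipschitz. The Clarke subdifferential $\partial f(x)$ is the convex hull of all limits of $\nabla f(y_i)$, where $y_i\to x$ through points of differentiability. The point $x$ is stationary if $0\in\partial f(x)$. It is $(\delta,\epsilon)$-Goldstein stationary if the convex hull of $\bigcup_{|y-x|\le\delta}\partial f(y)$ contains a vector of norm at most $\epsilon$.
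\end{defin}

The mapping $\partial f$ is upper semicontinuous and has compact convex values \cite{Clarke}.

\begin{defin}[\cite{HXLT}]
A matrix $X\in\mathcal S_{n,p}$ is a first-order stationary point of \ref{OCP} if $W-X\Phi(X\tp W)=0$ for some $W\in\partial f(X)$.
\end{defin}

\subsection{Assumptions}

\begin{assumpt}\label{Ass}
There is a filtration $(\F_k)$ such that $x_k$ is $\F_k$-measurable, $G_k$ and $\xi_k$ are $\F_{k+1}$-measurable, and the following hold.
\begin{enumerate}
\item The numbers $\eta_k,\sigma_k>0$ are deterministic, and $\xi_k$ is standard Gaussian and independent of $(\F_k,G_k)$.
\item There is a Lebesgue null set $\Nul$, outside which $f$ is differentiable, such that $\E[G_k\mid\F_k]=\nabla f(x_k)$ whenever $x_k\notin\Nul$.
\item The function $f$ is $L$-Lipschitz on $\R^d$, and $|G_k|\le L$.
\end{enumerate}
\end{assumpt}

By item 1, $x_k\notin\Nul$ almost surely for $k\ge2$. Item 2 covers minibatch backpropagation, since a conservative field equals the gradient almost everywhere \cite{BP}. Item 3 will be localized in Corollary \ref{Cor_local}.

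Let $M_{m,j}:=\sum_{k=m}^{j-1}\eta_k(G_k-\nabla f(x_k)+\sigma_k\xi_k)$. If $x_m\notin\Nul$ almost surely, the maximal Azuma--Hoeffding inequality for sub-Gaussian increments, applied to each coordinate, gives
\begin{equation}\label{Eq_azuma}
\Pb\Big(\max_{m<j\le l}|M_{m,j}|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{2d\sum_{k=m}^{l-1}\eta_k^2(L^2+\sigma_k^2)}\Big).
\end{equation}

\section{Theoretical Properties}

In the first two subsections we measure length in units of $\rho_k$ and gradients in units of $L$. Then $f$ is $1$-Lipschitz, and one step of \ref{SGD} reads
\[
x\mapsto x-aG-\xi,\qquad |G|\le1,\qquad a=L/\sigma_k .
\]
We assume throughout that $0<a\le1$.

\subsection{Preliminary lemmas}

Let $\kappa$ be the function on $\R^d$ whose Fourier transform at frequency $\omega$ is $s/\sinh s$, where $s=|\omega|^2/4$. It is an even Schwartz function with integral one. Define
\[
F:=\kappa*f,\qquad \mu:=e^{-2aF},\qquad \bar\mu:=Q\mu,\qquad \norm{g}^2:=\int|g|^2\mu\,dx .
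\]

\begin{lem}\label{Lem_weight}
We have $|F-f|+|\nabla F|+|\nabla^2F|\le C$ and
\begin{equation}\label{Eq_F}
\int_0^1P_tF\,dt=Qf .
\end{equation}
For $0<t\le1$, we have $c\mu\le P_t\mu\le e^{Ct}\mu$ and
\[
\norm{P_tg}\le C\norm g,\qquad \norm{\nabla P_tg}\le Ct^{-1/2}\norm g,\qquad \int|\nabla P_tg|\,\mu\le Ct^{-1/2}\int|g|\,\mu .
\]
\end{lem}

\begin{proof}
The bounds on $F$ hold because $\kappa$ is a Schwartz function with integral one and $|\nabla f|\le1$. The Fourier multiplier of $P_t$ is $e^{-2ts}$, and $\int_0^1e^{-2ts}dt=e^{-s}\sinh(s)/s$. This proves \eqref{Eq_F}.

Next, $e^{-C|y|}\mu(x)\le\mu(x+y)\le e^{C|y|}\mu(x)$. This gives $P_t\mu\ge c\mu$. It also shows that convolution with a kernel $k$ has norm at most $\int|k(y)|e^{C|y|}dy$ on $L^1(\mu)$ and on $L^2(\mu)$, which gives the three operator bounds. Finally, $\Delta\mu\le C\mu$ implies $\partial_tP_t\mu\le CP_t\mu$.
\end{proof}

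The failure of $\mu$ to be invariant is measured by the flux
\begin{equation}\label{Eq_J}
J:=\frac12\int_0^1P_t\nabla\mu\,dt+a\,Q(\bar\mu\nabla f).
\end{equation}
Each of its two terms is of order $a\mu$. The next lemma shows that the first order cancels and that the second order is a divergence. This is where we use that the drift is a gradient.

\begin{lem}\label{Lem_flux}
There are a smooth matrix field $S$ and a vector field $R$ such that $|S|+|R|\le C$ and
\[
J=\mu\,(a^2\dv S+a^3R).
\]
\end{lem}

\begin{proof}
By Taylor's formula,
\[
\mu(x+y)/\mu(x)=1-2a\big(F(x+y)-F(x)\big)+O(a^2|y|^2e^{C|y|}).
\]
Together with $\nabla\mu=-2a\mu\nabla F$, this gives, uniformly in $x$ and $t\in[0,1]$,
\begin{align*}
\tfrac12P_t\nabla\mu/\mu&=-aP_t\nabla F+2a^2\big(P_t(F\nabla F)-F\,P_t\nabla F\big)+O(a^3),\\
aQ(\bar\mu\nabla f)/\mu&=aQ\nabla f-2a^2\big(Q((QF)\nabla f)-F\,Q\nabla f\big)+O(a^3).
\end{align*}
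Integrate the first line over $t$ and add the second. By \eqref{Eq_F}, the terms of order $a$ cancel, and so do the terms with the outer factor $F$. Since $2f\nabla f=\nabla(f^2)$ in the weak sense, we obtain
\begin{equation}\label{Eq_J2}
J/\mu=a^2\big(\nabla Z-2Q(q\nabla f)\big)+O(a^3),\qquad Z:=\int_0^1P_t(F^2)\,dt-Q(f^2),\quad q:=QF-f .
\end{equation}
By \eqref{Eq_F}, $Z$ is unchanged when the same constant is subtracted from $f$ and $F$. Subtracting $f(x)$ shows that $|Z(x)|\le C$.

It remains to write $q\nabla f$ as the divergence of a bounded field. For $y\in\R^d$, put $D_y(x):=f(x+y)-f(x)$ and $Y_y:=D_y\nabla f$. Both are bounded by $|y|$. The kernel $\kappa':=Q\kappa$ is even and has integral one, so
\[
2q\nabla f=\int\kappa'(y)(Y_y+Y_{-y})\,dy .
\]
Since $D_{-y}(x+y)=-D_y(x)$, we have, in the sense of distributions,
\[
Y_y(x)+Y_{-y}(x+y)=-\tfrac12\nabla(D_y^2)(x),\qquad
Y_{-y}(x+y)-Y_{-y}(x)=\dv\int_0^1Y_{-y}(x+ty)\,y\tp dt .
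\]
Subtracting the second identity from the first yields $-2q\nabla f=\dv S_0$, where
\[
S_0(x):=\int\kappa'(y)\Big(\tfrac12D_y(x)^2I_d+\int_0^1Y_{-y}(x+ty)\,y\tp dt\Big)dy .
\]
Here $|S_0|\le C\int|\kappa'(y)||y|^2dy\le C$. The lemma follows from \eqref{Eq_J2} with $S:=ZI_d+QS_0$.
\end{proof}

\subsection{Estimating one step}

We now allow the oracle a bias of size $b\in[0,1]$. For $\varphi\in L^2(\mu)$, write
\[
v:=P_{1/4}\varphi,\qquad w:=Q\varphi,\qquad u:=P\varphi=Qw .
\]
The kernel of $Q$, shifted by a vector of norm at most one, is bounded by a constant times the kernel of $P$. Hence there is $C_1$ such that $\frac12\sup_{|z|\le1}|\nabla^2u(x+z)|\le C_1P|\nabla^2w|(x)$. Define the nonlinear operator
\[
\K\varphi:=u-a\inner{\nabla f,\nabla u}+e,\qquad e:=ab|\nabla u|+C_1a^2P|\nabla^2w| .
\]
Suppose that $|G|\le1$, $|\E G-\nabla f(x)|\le b$, and $\xi$ is independent of $G$. Then Taylor's formula gives
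\begin{equation}\label{Eq_major}
\E\,\varphi(x-aG-\xi)=\E\,u(x-aG)\le\K\varphi(x).
\end{equation}
The choice $G=\nabla f(x)$ shows that $\K\varphi\ge0$ whenever $\varphi\ge0$.

\begin{prop}\label{Prop_step}
There are $a_0\in(0,1/3]$ and $\gamma_0>0$, depending only on $d$, such that for $a\le a_0$ the energy
\[
\En(\varphi):=\int\varphi^2\bar\mu+\gamma_0a^{-2}\norm{\nabla P_{1/4}\varphi}^2
\]
satisfies $\En(\K\varphi)\le\big(1+C(a^2b^2+a^6)\big)\En(\varphi)$ for all $\varphi\in L^2(\mu)$.
\end{prop}

\begin{proof}
All derivatives of $v,w,u$ lie in $L^2(\mu)$, which justifies the integrations by parts below. Put $r:=\K\varphi-u$ and
\[
N_0^2:=\int\varphi^2\bar\mu,\qquad N_1:=\norm{\nabla v},\qquad N_2^2:=\int_0^1\norm{\nabla^2P_tv}^2dt .
\]
Lemma \ref{Lem_weight} and the semigroup property give
\begin{gather*}
\norm u+\norm w\le CN_0,\qquad \norm{\nabla u}+\norm{\nabla w}+\norm{\nabla^2w}\le CN_1,\qquad \norm{\nabla^2w}+\norm{\nabla^2Pv}\le CN_2,\\
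\norm r\le CaN_1,\qquad \norm e\le C(abN_1+a^2N_2).
\end{gather*}
We also use the variance identity
\begin{equation}\label{Eq_var}
Q(g^2)-(Qg)^2=\int_0^{1/2}P_{1/2-t}|\nabla P_tg|^2dt ,
\end{equation}
which follows by differentiating $P_{1/2-t}((P_tg)^2)$ in $t$.

\emph{Step 1: the first term of the energy.} Expanding the square gives
\begin{equation}\label{Eq_expand}
\int(\K\varphi)^2\bar\mu=\int\big(u^2-a\inner{\nabla f,\nabla(u^2)}\big)\bar\mu+2\int ue\,\bar\mu+\int r^2\bar\mu .
\end{equation}
The last two terms are at most $CN_0(abN_1+a^2N_2)+Ca^2N_1^2$. In the first term, write $u^2=Q(w^2)-\Gamma$. By \eqref{Eq_var} and Lemma \ref{Lem_weight}, we have $\Gamma\ge0$ and
\[
\int|\nabla\Gamma|\,\bar\mu\le C\int_0^{1/2}(1/2-t)^{-1/2}\norm{\nabla P_tw}^2dt\le CN_1^2 .
\]
Thus $\Gamma$ contributes at most $CaN_1^2$ to \eqref{Eq_expand}. Since $Q$ is symmetric and $Q\bar\mu-\mu=\frac12\dv\int_0^1P_t\nabla\mu\,dt$, the contribution of $Q(w^2)$ is
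\[
\int\big(Q(w^2)-a\inner{\nabla f,Q\nabla(w^2)}\big)\bar\mu=\norm w^2-\int\inner{\nabla(w^2),J}.
\]
We insert Lemma \ref{Lem_flux} and integrate the term $\dv S$ by parts. As $|\nabla\mu|\le Ca\mu$,
\[
\Big|\int\inner{\nabla(w^2),J}\Big|\le Ca^2\int|\nabla^2(w^2)|\,\mu+Ca^3\int|\nabla(w^2)|\,\mu\le C(a^2N_1^2+a^2N_0N_2+a^3N_0N_1).
\]
Finally, \eqref{Eq_var} with $g=\varphi$ gives $N_0^2-\norm w^2\ge c\int_0^{1/4}\norm{\nabla P_t\varphi}^2dt\ge cN_1^2$. Altogether,
\begin{equation}\label{Eq_I}
\int(\K\varphi)^2\bar\mu\le N_0^2-cN_1^2+C\big(aN_1^2+(ab+a^3)N_0N_1+a^2N_0N_2\big).
\end{equation}

\emph{Step 2: the second term of the energy.} We have $P_{1/4}\K\varphi=Pv+P_{1/4}r$. Integration by parts gives
\[
\frac d{dt}\norm{\nabla P_tv}^2\le-\norm{\nabla^2P_tv}^2+CaN_1\norm{\nabla^2P_tv},
\]
so $\norm{\nabla Pv}^2\le N_1^2-N_2^2+CaN_1N_2$. Another integration by parts gives
\[
\Big|\int\inner{\nabla Pv,\nabla P_{1/4}r}\mu\Big|\le C(N_2+aN_1)\norm r\le CaN_1(N_2+aN_1).
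\]
Also $\norm{\nabla P_{1/4}r}\le CaN_1$. By Young's inequality,
\begin{equation}\label{Eq_II}
\norm{\nabla P_{1/4}\K\varphi}^2\le N_1^2-\tfrac12N_2^2+Ca^2N_1^2 .
\end{equation}

\emph{Step 3: summation.} Add $\gamma_0a^{-2}$ times \eqref{Eq_II} to \eqref{Eq_I}. Choose $\gamma_0$ and $a_0$ so small that $C\gamma_0+Ca_0\le c/2$. Then
\[
\En(\K\varphi)-\En(\varphi)\le\Big(C(ab+a^3)N_0N_1-\frac c2N_1^2\Big)+\Big(Ca^2N_0N_2-\frac{\gamma_0}{2a^2}N_2^2\Big).
\]
Maximizing over $N_1$ and $N_2$ bounds the right-hand side by $C(a^2b^2+a^6)N_0^2$, and $N_0^2\le\En(\varphi)$.
\end{proof}

\subsection{The descent inequality}

We return to the original units and consider indices $m<l$ such that
\begin{equation}\label{Eq_window}
\sigma_m\le\dots\le\sigma_l,\qquad T_m\ge\dots\ge T_l,\qquad \eta_m\le4\eta_l .
\end{equation}
On this range $\rho_k=T_k/\sigma_k$ is nonincreasing, $\rho_m\le4\rho_l$ and $T_m\le4T_l$. For $\zeta\in(0,1)$ we put
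\[
\Lambda:=\log\frac{(l-m)\sigma_l}{\zeta L}.
\]
We first bound the increase of $f$ under a biased oracle.

\begin{prop}\label{Prop_increase}
Let Assumption \ref{Ass} hold, with the equality in item 2 relaxed to $|\E[G_k\mid\F_k]-\nabla f(x_k)|\le bL$ for some $b\in[0,1]$. Suppose that \eqref{Eq_window} holds and $\sigma_m\ge L/a_0$. Then, with probability at least $1-\zeta$,
\[
f(x_l)-f(x_m)\le C\sum_{k=m}^{l-1}\eta_k\Big(b^2L^2+\frac{L^6}{\sigma_k^4}\Big)+CT_m\Lambda .
\]
\end{prop}

\begin{proof}
We argue conditionally on $\F_m$, so $x_m$ is fixed. For $t>0$, let
\[
\tilde f:=\min\{f-f(x_m)-t,\ 0\},\qquad \nu:=\min\{k>m:\tilde f(x_k)=0\}.
\]
It suffices to bound $\Pb(\nu\le l)$. Put $a_k:=L/\sigma_k$. Apply the constructions of the last two subsections to the function $y\mapsto\tilde f(\rho_ky)/(L\rho_k)$ with $a=a_k$, and return to the variable $x=\rho_ky$. This gives an operator $\K_k$, together with
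\begin{gather*}
F_k(x)=\int\kappa(y)\tilde f(x-\rho_ky)\,dy,\qquad \mu_k=e^{-2F_k/T_k},\\
\En_k(\varphi)=\int\varphi^2P_{\rho_k^2/2}\mu_k+\gamma_0\frac{T_k^2}{L^2}\int|\nabla P_{\rho_k^2/4}\varphi|^2\mu_k .
\end{gather*}
Since $|F_k-\tilde f|\le CL\rho_k$ and $L\rho_k/T_k=a_k\le1$, the weight $\mu_k$ is within a constant factor of $e^{-2\tilde f/T_k}$.

\emph{Step 1: consecutive energies.} Let $\delta_k:=\log(\rho_k/\rho_{k+1})$, so that $0\le\log(T_k/T_{k+1})\le\delta_k$. We have $|F_k-F_{k+1}|\le CL\rho_k\delta_k$. We also have $F_{k+1}\le CL\rho_{k+1}$, because $\tilde f\le0$. Hence
\[
\frac{F_{k+1}}{T_{k+1}}-\frac{F_k}{T_k}=\frac{F_{k+1}-F_k}{T_k}+\frac{F_{k+1}}{T_{k+1}}\Big(1-\frac{T_{k+1}}{T_k}\Big)\le C\delta_k ,
\]
that is, $\mu_k\le e^{C\delta_k}\mu_{k+1}$. For $0\le s\le\rho_k^2-\rho_{k+1}^2$, Lemma \ref{Lem_weight} then gives $P_s\mu_k\le e^{C\delta_k}\mu_{k+1}$. By Jensen's inequality, $\int|P_sg|^2\mu_k\le e^{C\delta_k}\int|g|^2\mu_{k+1}$. These two bounds handle the two terms of $\En_k$ and show that
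\begin{equation}\label{Eq_compare}
\En_k(\varphi)\le e^{C\delta_k}\En_{k+1}(\varphi),\qquad\text{where}\quad \sum_{k=m}^{l-1}\delta_k\le\log4 .
\end{equation}

\emph{Step 2: a supermartingale.} Fix $j\in(m,l]$ and $\varrho>0$. Let $\varphi_j$ be the indicator of $\{x:\tilde f(x)=0,\ |x-x_m|\le\varrho\}$, and put $\varphi_k:=\K_k\varphi_{k+1}\ge0$ for $m<k<j$. On the event $\{\nu>k\}$ we have $\nabla\tilde f(x_k)=\nabla f(x_k)$. By \eqref{Eq_major}, the sequence $\varphi_k(x_k)\mathbf 1_{\{\nu\ge k\}}$, $m<k\le j$, is a supermartingale. Therefore
\[
\Pb(\nu=j,\ |x_j-x_m|\le\varrho)\le\E\,\varphi_{m+1}(x_{m+1})\le C\rho_m^{-d/2}\mu_m(x_m)^{-1/2}\En_m(\varphi_{m+1})^{1/2}.
\]
The last step is the Cauchy--Schwarz inequality. It uses that $x_{m+1}$ has density at most $C\rho_m^{-d}e^{-|x-x_m|^2/(4\rho_m^2)}$, and that $\mu_m(x)\ge e^{-C|x-x_m|/\rho_m}\mu_m(x_m)$.

We have $\mu_m(x_m)\ge ce^{2t/T_m}$ and $\En_j(\varphi_j)\le Ca_j^{-2}\int\varphi_j^2\mu_j\le Ca_l^{-2}\varrho^d$. Applying Proposition \ref{Prop_step} and \eqref{Eq_compare} alternately, we obtain
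\begin{equation}\label{Eq_hit}
\Pb(\nu=j,\ |x_j-x_m|\le\varrho)\le\frac C{a_l}\Big(\frac\varrho{\rho_m}\Big)^{d/2}\exp\Big(-\frac t{T_m}+C\sum_{k=m}^{l-1}(a_k^2b^2+a_k^6)\Big).
\end{equation}

\emph{Step 3: the choice of $\varrho$ and $t$.} We have $\max_{j\le l}|x_j-x_m|\le\rho_m\sum_{k=m}^{l-1}(1+|\xi_k|)$. By Markov's inequality, this exceeds $\varrho:=C\rho_m(l-m)/\zeta$ with probability at most $\zeta/2$. The sum of \eqref{Eq_hit} over $j$ is at most $\zeta/2$ when
\[
t=CT_m\Big(\sum_{k=m}^{l-1}(a_k^2b^2+a_k^6)+\Lambda\Big).
\]
Since $T_ma_k^2\le4T_ka_k^2=4\eta_kL^2$, the proposition follows.
\end{proof}

An unbiased oracle for $f$ is a biased oracle for each linear perturbation of $f$. This observation turns the bound on the increase into a guaranteed decrease.

\begin{theo}\label{Thm_descent}
There is $C_0\ge4$, depending only on $d$, with the following property. Suppose that Assumption \ref{Ass} and \eqref{Eq_window} hold and that $\sigma_m\ge C_0L$. Then, with probability at least $1-\zeta$,
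\begin{equation}\label{Eq_descent}
f(x_l)+\frac{|x_l-x_m|^2}{C_0\tau_{m,l}}\le f(x_m)+C_0L^6\sum_{k=m}^{l-1}\frac{\eta_k}{\sigma_k^4}+C_0T_m\log\frac{(l-m)\sigma_l}{\zeta L}.
\end{equation}
\end{theo}

\begin{proof}
Write $\tau:=\tau_{m,l}$, $v:=(x_l-x_m)/\tau$ and $B:=L^6\sum_{k=m}^{l-1}\eta_k\sigma_k^{-4}+T_m\Lambda$. Let $\Theta$ consist of $0$ and of all vectors along a coordinate axis whose length is $2^{-i}L$ for an integer $i\ge0$ with $2^{-i}\ge L^2/\sigma_l^2$. This set has at most $C\sigma_l/L$ elements.

For $\theta\in\Theta$, the function $f+\inner{\theta,\cdot}$ is $2L$-Lipschitz, and $G_k$ is an oracle for it with bias $|\theta|$. By Proposition \ref{Prop_increase} and a union bound, there is $C_2\ge1$ such that, with probability at least $1-\zeta/2$,
\begin{equation}\label{Eq_tilt}
f(x_l)-f(x_m)+\tau\big(\inner{\theta,v}-C_2|\theta|^2\big)\le CB\qquad\text{for all }\theta\in\Theta .
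\end{equation}
The Gaussian vector $\Xi:=\sum_{k=m}^{l-1}\rho_k\xi_k$ has covariance at most $T_m\tau I_d$. So $|\Xi|^2\le CT_m\tau\Lambda$ with probability at least $1-\zeta/2$. Assume both events, and put $s:=\max_i|v_i|/(2C_2)$.

If $s\ge L$, then $|v|\ge2L$. Since $\tau|v|\le\tau L+|\Xi|$, we get $\tau|v|\le2|\Xi|$ and $\tau|v|^2\le CB$. If $s\le2L^3/\sigma_l^2$, then again $\tau|v|^2\le CB$. In these two cases, \eqref{Eq_descent} follows from \eqref{Eq_tilt} with $\theta=0$.

In the remaining case, there is $\theta\in\Theta$ with $s/2\le|\theta|\le s$ and $\inner{\theta,v}=2C_2s|\theta|$. Then $\inner{\theta,v}-C_2|\theta|^2\ge C_2s^2/2\ge c|v|^2$, and \eqref{Eq_tilt} gives \eqref{Eq_descent}.
\end{proof}

\section{Subgradient Methods}

\subsection{Convergence properties}

\begin{cond}\label{Cond}
The schedule has the following properties.
\begin{enumerate}
\item The sequence $\sigma_k$ is nondecreasing, with limit $\sigma_\infty\in(0,\infty]$.
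\item The sequence $T_k=\eta_k\sigma_k^2$ is nonincreasing, and $\sum_kT_k(\log k)/k<\infty$.
\item We have $\sum_k\eta_k=\infty$, and $\eta_k\le4\eta_{2k}$ for all $k$.
\end{enumerate}
\end{cond}

\begin{theo}\label{Thm_conv}
Suppose that Assumption \ref{Ass} and Condition \ref{Cond} hold. The following statements hold almost surely on the event that $\{x_k\}$ is bounded.
\begin{enumerate}
\item If $\sigma_\infty>C_0L$, then some cluster point $\bar x$ satisfies $\dist(0,\partial f(\bar x))\le4C_0L^3/\sigma_\infty^2$. In particular, some cluster point is stationary if $\sigma_k\to\infty$.
\item If $\sum_k\eta_k\sigma_k^{-4}<\infty$, then $\{f(x_k)\}$ converges and every cluster point is stationary.
\end{enumerate}
\end{theo}

\begin{proof}
In both cases $\sigma_m\ge C_0L$ for large $m$. By Condition \ref{Cond}, $\eta_k$ is nonincreasing and $\eta_k\ge\eta_1/(4k^2)$, so $\sigma_k=O(k)$. Comparing sums over dyadic blocks also gives
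\begin{equation}\label{Eq_tail}
\sum_{i\ge0}T_{2^im}\log(2^im)\to0\qquad(m\to\infty).
\end{equation}
Apply Theorem \ref{Thm_descent} with $\zeta=m^{-3}$ to all pairs $m<l\le2m$. By the Borel--Cantelli lemma, almost surely all these inequalities hold once $m$ is large. For arbitrary $l>m$, cut $[m,l]$ at the points $2^im$, add the inequalities, and apply the Cauchy--Schwarz inequality to the displacement terms. By \eqref{Eq_tail}, there are numbers $\varepsilon_m\to0$ such that, almost surely, for all large $m$ and all $l>m$,
\begin{equation}\label{Eq_path}
f(x_l)+\frac{|x_l-x_m|^2}{C_0\tau_{m,l}}\le f(x_m)+C_0L^6\sum_{k=m}^{l-1}\frac{\eta_k}{\sigma_k^4}+\varepsilon_m .
\end{equation}
When $\tau_{m,l}\le2$, the sum in \eqref{Eq_azuma} is $O(T_m)$, and $T_m\log m\to0$ by \eqref{Eq_tail}. So the Borel--Cantelli lemma also gives
\begin{equation}\label{Eq_noise}
\sup\{|M_{m,l}|:\tau_{m,l}\le2\}\to0\qquad\text{almost surely.}
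\end{equation}

Fix a bounded run that satisfies \eqref{Eq_path} and \eqref{Eq_noise} and avoids $\Nul$ for $k\ge2$. Let $\bar x$ be a point with $\epsilon:=\dist(0,\partial f(\bar x))>4C_0L^3/\sigma_\infty^2$. By separation and upper semicontinuity, there are a unit vector $e$ and $\delta>0$ such that $\inner{e,g}\ge\epsilon/2$ whenever $g\in\partial f(x)$ and $|x-\bar x|\le\delta$. Put $\tau_0:=\min\{1,\delta/(3L)\}$.

Let $m$ be large with $|x_m-\bar x|<\delta/3$, and let $l$ be the first index with $\tau_{m,l}\ge\tau_0$. By \eqref{Eq_noise}, the iterates $x_m,\dots,x_l$ stay within distance $\delta$ of $\bar x$, and
\[
|x_l-x_m|\ge\epsilon\tau_{m,l}/2-|M_{m,l}|\ge\epsilon\tau_{m,l}/3 .
\]
Hence \eqref{Eq_path} yields
\begin{equation}\label{Eq_drop}
f(x_l)\le f(x_m)-\tau_{m,l}\Big(\frac{\epsilon^2}{9C_0}-\frac{C_0L^6}{\sigma_m^4}\Big)+\varepsilon_m\le f(x_m)-c_{\bar x}
\end{equation}
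for some $c_{\bar x}>0$ independent of $m$.

Suppose that statement 1 fails. The cluster set is compact, so finitely many of the balls $\{|x-\bar x|<\delta/3\}$ cover it, and they contain all late iterates. Repeated use of \eqref{Eq_drop} gives $\inf_kf(x_k)=-\infty$, which contradicts boundedness.

Under the hypothesis of statement 2, \eqref{Eq_path} gives $\limsup_lf(x_l)\le\liminf_mf(x_m)$, so the values converge. Since $\sigma_\infty=\infty$, a nonstationary cluster point would produce \eqref{Eq_drop} for infinitely many $m$, which is impossible.
\end{proof}

\begin{coro}\label{Cor_local}
Let $\sigma_\infty=\infty$. Then Theorem \ref{Thm_conv} remains true when item 3 of Assumption \ref{Ass} is replaced by the following: $f$ is locally Lipschitz, and $|G_k|\le L(|x_k|)$ for a finite nondecreasing function $L(\cdot)$.
\end{coro}

\begin{proof}
For an integer $R$, choose a globally Lipschitz $f_R$ that equals $f$ on $\{|x|\le R+1\}$. Consider the sequence that follows $\{x_k\}$ until it first leaves $\{|x|\le R\}$ and from then on uses the oracle $\nabla f_R$. Theorem \ref{Thm_conv} applies to this sequence. It coincides with $\{x_k\}$ on the event $\{\sup_k|x_k|\le R\}$. Take the union over $R$.
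\end{proof}

\begin{rmk}
The hypotheses of statement 2 hold for $\eta_k=k^{-\alpha}$ and $\sigma_k=k^\gamma$ when $1/3<\alpha\le1$ and $(1-\alpha)/4<\gamma<\alpha/2$. They also hold for $\eta_k=1/(k+2)$ and $\sigma_k=(\log(k+2))^{1/3}$. In the latter case the series $\sum_k\eta_k\sigma_k\xi_k$ converges almost surely, as the framework of \cite{DDKL} requires.
\end{rmk}

\subsection{Iteration complexity}

\begin{theo}\label{Thm_complexity}
Suppose that Assumption \ref{Ass} holds, $x_1\notin\Nul$, and $f(x_1)-\inf f\le\Delta$. Given $\delta>0$, $\epsilon\in(0,L]$ and $\zeta\in(0,1)$, put
\[
K:=\Big\lfloor\frac{4C_0\Delta}{\delta\epsilon}\Big\rfloor+1,\quad
N:=\Big\lceil C\frac{L^3}{\epsilon^3}\log\frac{2KL}{\zeta\epsilon}\Big\rceil,\quad
\sigma_k^2:=\frac{4C_0^2L^3}\epsilon,\quad \eta_k:=\frac{2\delta}{\epsilon N},
\]
with $C$ sufficiently large. Run \ref{SGD} for $K$ epochs of $N$ steps. With probability at least $1-\zeta$, there is an epoch whose iterates all lie within distance $\delta$ of its first iterate, and the first iterate of each such epoch is $(\delta,\epsilon)$-Goldstein stationary.
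\end{theo}

\begin{proof}
An epoch $[m,m+N]$ has $\tau_{m,m+N}=2\delta/\epsilon$, and $T_k=8C_0^2\delta\epsilon(L/\epsilon)^3/N$. Apply Theorem \ref{Thm_descent} with failure probability $\zeta/(2KN^2)$ to all pairs of indices in a common epoch, and apply \eqref{Eq_azuma} to each epoch. For $C$ large, with probability at least $1-\zeta$, all the inequalities \eqref{Eq_descent} hold with last term at most $\delta\epsilon/(16C_0)$, and $|M_{m,m+N}|\le\delta$ for every epoch.

Suppose that $|x_j-x_m|>\delta$ for some $j$ in an epoch. Add \eqref{Eq_descent} for $(m,j)$ and, if $j<m+N$, for $(j,m+N)$. This gives
\[
f(x_m)-f(x_{m+N})\ge\frac{\delta\epsilon}{2C_0}-\frac{\delta\epsilon}{8C_0^3}-\frac{\delta\epsilon}{8C_0}\ge\frac{\delta\epsilon}{4C_0}.
\]
By the choice of $K$, this cannot happen in every epoch. In an epoch where it does not happen, all gradients are taken within distance $\delta$ of $x_m$, and
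\[
\Big|\frac1N\sum_{k=m}^{m+N-1}\nabla f(x_k)\Big|\le\frac\epsilon{2\delta}\big(|x_{m+N}-x_m|+|M_{m,m+N}|\big)\le\epsilon .\qedhere
\]
\end{proof}

\subsection{A subgradient method over the Stiefel manifold}

We now apply \ref{SGD} to \ref{NCDF}. We use the following facts from \cite[Section 3]{HXLT}. The linear map $\JA(X)$ is self-adjoint. For $X\in\mathcal S_{n,p}$, one has $\A(X)=X$, $\JA(X)[W]=W-X\Phi(X\tp W)$ and $\partial h(X)=\JA(X)[\partial f(X)]$. Moreover,
\begin{gather}
|\A(X)\tp\A(X)-I_p|\le|X\tp X-I_p|^3\qquad\text{for }X\in\Omega_1,\label{Eq_cubic}\\
\inner{\JA(X)[W],X(X\tp X-I_p)}=\tfrac{15}8\inner{\Phi(X\tp W),(X\tp X-I_p)^3}\qquad\text{for all }X,W.\label{Eq_normal}
\end{gather}
Since Gaussian noise is unbounded, Algorithm \ref{Alg} includes a reset. Like the other steps, it uses only matrix products.

\begin{algorithm}[htbp]
\caption{A stochastic subgradient method for \ref{OCP}.}\label{Alg}
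\begin{algorithmic}[1]
\Require $X_1\in\Omega_{1/6}$, a penalty parameter $\beta$, and a schedule $(\eta_k,\sigma_k)$.
\For{$k=1,2,\dots$}
\State Compute a stochastic subgradient $D_k$ of $f$ at $\A(X_k)$.
\State Set $G_k=\JA(X_k)[D_k]+\beta X_k(X_k\tp X_k-I_p)$.
\State Draw an independent standard Gaussian matrix $\xi_k$ and set $Y_{k+1}=X_k-\eta_k(G_k+\sigma_k\xi_k)$.
\State If $Y_{k+1}\in\Omega_{1/6}$, set $X_{k+1}=Y_{k+1}$. Otherwise reset $X_{k+1}=\A(X_k)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{Thm_stiefel}
Let $f:\R^{n\times p}\to\R$ be locally Lipschitz. Suppose that $|D_k|\le M$ for some $M>0$, and that $\E[D_k\mid\F_k]=\nabla f(\A(X_k))$ whenever $\A(X_k)$ lies outside a fixed null set. Let $\beta\ge2M$, let Condition \ref{Cond} hold, and let $\sum_k\eta_k\sigma_k^{-4}<\infty$. Then, almost surely, Algorithm \ref{Alg} makes finitely many resets, $\{f(X_k)\}$ converges, and every cluster point of $\{X_k\}$ is a first-order stationary point of \ref{OCP}.
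\end{theo}

\begin{proof}
Let $V(X):=\frac14|X\tp X-I_p|^2$, so that $\nabla V(X)=X(X\tp X-I_p)$. By \eqref{Eq_cubic}, all iterates lie in $\Omega_{1/6}$, where $\frac56I_p\preceq X\tp X\preceq\frac76I_p$. By \eqref{Eq_normal},
\begin{equation}\label{Eq_V}
\inner{\nabla V(X_k),G_k}\ge\Big(\frac{5\beta}6-\frac{15}{48}\sqrt{\frac76}\,M\Big)|X_k\tp X_k-I_p|^2\ge2\beta V(X_k).
\end{equation}
As in \eqref{Eq_noise}, the quantity $\varpi_m:=\eta_m+\sup\{|\sum_{k=m}^{l-1}\rho_k\xi_k|:\tau_{m,l}\le2\}$ tends to zero almost surely.

Let $m$ be large and $\tau_{m,l}\le2$, and suppose that $X_k=Y_k$ for $m<k<l$. The points $Z_k:=X_m-\sum_{i=m}^{k-1}\eta_iG_i$ satisfy $|Z_k-Y_k|\le\varpi_m$ for $m<k\le l$. Since $V$ is smooth and $G_k$ is bounded, \eqref{Eq_V} gives $V(Z_{k+1})\le(1-2\beta\eta_k)V(Z_k)+O(\eta_k\varpi_m)$. Therefore
\begin{equation}\label{Eq_V2}
V(Y_l)\le e^{-2\beta\tau_{m,l}}V(X_m)+O(\varpi_m).
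\end{equation}
A reset requires $V(Y_l)>1/144$. By \eqref{Eq_cubic}, it produces a point with $V\le v_*:=216^{-2}/4$. Suppose that a reset occurs so late that the error in \eqref{Eq_V2} is at most $(1-e^{-2\beta})v_*$ from then on. Cut the later indices into windows with $\tau_{m,l}\in[1,2]$. By induction, $V\le2v_*$ inside each window and $V\le v_*$ at its end, so there is no further reset. Thus the number of resets is finite, and \eqref{Eq_V2} then gives $V(X_k)\to0$.

The polynomial $\det\JA(X)$ is nonzero at $X=0$. Hence $\A$ is a local diffeomorphism outside a null set, and preimages of null sets under $\A$ are null. So $G_k$ satisfies item 2 of Assumption \ref{Ass} for $h$. Choose a globally Lipschitz $\tilde h$ that equals $h$ on $\Omega_{1/2}$. For each $m$, consider the sequence that starts at $X_m$, follows $Y_{m+1},Y_{m+2},\dots$ up to and including the first rejected point, and then continues by \ref{SGD} with the oracle $\nabla\tilde h$. Theorem \ref{Thm_conv}, in which the starting index plays no role, applies to each of these sequences. Almost surely, one of them coincides with a tail of $\{X_k\}$.

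It follows that $h(X_k)$ converges and that $0\in\partial h(\bar X)$ at every cluster point $\bar X$. Since $V(X_k)\to0$, we have $f(X_k)-h(X_k)\to0$ and $\bar X\in\mathcal S_{n,p}$. Thus $\bar X$ is a first-order stationary point of \ref{OCP}.
\end{proof}

\section{Sharpness of the Noise Threshold}

We now show that the quantity $L^3/\sigma^2$ in Theorem \ref{Thm_conv} cannot be improved. The example is a shallow cone carrying spiral grooves that become finer towards the unit circle. At each time, the grooves whose width matches the step length push the iterates outwards.

\begin{theo}\label{Thm_lower}
There are absolute constants $c,C>0$ with the following property. For all $L>0$ and $\sigma\ge CL$, there is a coercive $L$-Lipschitz function $f:\R^2\to\R$, smooth outside the origin and the unit circle, such that
\[
\dist(0,\partial f(x))\ge cL^3/\sigma^2\qquad\text{for all }x\ne0,
\]
and the following holds. Run \ref{SGD} with $G_k=\nabla f(x_k)$ and with any schedule that satisfies Condition \ref{Cond}, $\sigma_\infty=\sigma$, $\sum_k\eta_k^2<\infty$ and $\eta_{k+1}/\eta_k\to1$. Then the iterates are almost surely bounded. The probability that $\liminf_k|x_k|\ge1$ is positive for every $x_1$, and it tends to one as $|x_1|\to\infty$.
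\end{theo}

We first study a chain on the circle $\R/2\pi\mathbb Z$. Let $\psi(t):=\cos t+\cos2t$.

\begin{lem}\label{Lem_ratchet}
Let $\omega\in[2,8]$ and $\alpha,b\in[0,1]$. The chain
\[
t_{i+1}=t_i-\omega\big(\alpha\psi(t_i)+b\alpha^3+g_i\big)\pmod{2\pi},
\]
with independent standard Gaussian $g_i$, converges geometrically in total variation to an invariant law $\mathsf p$, uniformly in the parameters and in $t_0$. There are absolute constants $v_0,C>0$ such that $\int\psi\,d\mathsf p\le-v_0\alpha^2+C\alpha^3$.
\end{lem}

\begin{proof}
The transition density is bounded below by an absolute constant, so the first claim is Doeblin's theorem. Put $\hat{\mathsf p}_j:=\int e^{-\mathrm ijt}d\mathsf p$, and $m_j:=(e^{j^2\omega^2/2}-1)^{-1}$ for $j\ne0$. For each fixed $j\ne0$, invariance gives
\[
\hat{\mathsf p}_j=m_j\int e^{-\mathrm ijt}\big(e^{\mathrm ij\omega(\alpha\psi+b\alpha^3)}-1\big)d\mathsf p
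=m_j\int e^{-\mathrm ijt}\Big(\mathrm ij\omega\alpha\psi-\frac{j^2\omega^2\alpha^2}2\psi^2\Big)d\mathsf p+O(\alpha^3).
\]
The nonzero Fourier coefficients of $\psi$ are $\hat\psi_{\pm1}=\hat\psi_{\pm2}=1/2$. The identity above shows first that $\hat{\mathsf p}_j=O(\alpha)$, then that $\hat{\mathsf p}_j=\mathrm ij\omega\alpha m_j\hat\psi_j+O(\alpha^2)$, and finally that
\[
\operatorname{Re}\hat{\mathsf p}_j=-\omega^2\alpha^2m_j\sum_{l\ne0}\hat\psi_l\hat\psi_{j-l}\Big(jlm_l+\frac{j^2}2\Big)+O(\alpha^3).
\]
Only $l=2,-1$ contribute for $j=1$, and only $l=1$ contributes for $j=2$. Hence
\[
\int\psi\,d\mathsf p=\operatorname{Re}(\hat{\mathsf p}_1+\hat{\mathsf p}_2)=-\frac{\omega^2\alpha^2}4\big[m_1(1-m_1+2m_2)+2m_2(1+m_1)\big]+O(\alpha^3).
\]
For $\omega\in[2,8]$ we have $0<m_1<1$ and $m_2>0$, so the bracket has a positive minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_lower}]
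\emph{Step 1: the function.} Put $\alpha:=L/(4\sigma)$, $c_0:=\min\{1,v_0/2\}$ and $\epsilon:=c_0\sigma\alpha^3=c_0L^3/(64\sigma^2)$. We use polar coordinates $(r,\theta)$ with unit vectors $e_r,e_\theta$, and we write $e_\pm:=(e_r\pm e_\theta)/\sqrt2$. The phase $\phi:=\theta+\log r$ satisfies $\nabla\phi=\sqrt2\,e_+/r$.

Let $I_j:=[1+\frac1{j+1},1+\frac1j]$ and let $w_j$ be its length. Choose smooth $\chi_j:\R\to[0,1]$, supported in the interior of $I_j$, equal to one on its middle three fifths, and with $|\chi_j'|\le Cj^2$. With $\Psi(t):=\sin t+\frac12\sin2t$, define
\[
f:=\epsilon r+\frac{Lr}{4\sqrt2}\sum_{j\ge j_0}\chi_j(r)\,2^{-j}\Psi(2^j\phi).
\]
This function is continuous, and it equals $\epsilon r$ when $r$ lies in no $I_j$ with $j\ge j_0$. For $r\in I_j$ with $j\ge j_0$,
\begin{equation}\label{Eq_grad}
\nabla f=\big(\epsilon+O(Lj^22^{-j})\big)e_r+\frac L4\chi_j(r)\psi(2^j\phi)\,e_+ .
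\end{equation}
For small $\alpha$ and large $j_0$, we therefore have $|\nabla f|\le3L/4$ and $\inner{e_-,\nabla f}\ge\epsilon/2$ whenever $r\ne0,1$. A null set can be ignored in the definition of $\partial f$ \cite[Theorem 2.5.1]{Clarke}, and $e_-$ is continuous away from the origin. Hence $\dist(0,\partial f(x))\ge\epsilon/2$ for all $x\ne0$.

The function $U(x):=\max\{|x|-2,0\}^2$ has a $2$-Lipschitz gradient, and $\inner{\nabla U,\nabla f}\ge0$. So $\E[U(x_{k+1})\mid\F_k]\le U(x_k)+\eta_k^2(L^2+2\sigma^2)$. By the supermartingale convergence theorem, the iterates are almost surely bounded.

\emph{Step 2: the flat model.} Freeze the vectors $e_r,e_+$, and for $\omega\in[2,8]$ and $t_0\in\R$ consider
\begin{equation}\label{Eq_flat}
z_0=0,\qquad z_{i+1}=z_i-c_0\alpha^3e_r-\alpha\psi\big(t_0+\omega\inner{e_+,z_i}\big)e_+-\xi_i .
\end{equation}
The phases $t_0+\omega\inner{e_+,z_i}$ form the chain of Lemma \ref{Lem_ratchet} with $b=c_0/\sqrt2$. Under its invariant law, the mean increment of $\inner{e_r,z_i}$ is at least $(v_0/\sqrt2-c_0)\alpha^3-C\alpha^4$. This is positive once $\sigma/L$ exceeds an absolute constant.

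From now on, constants may depend on $L$ and $\sigma$. By uniform convergence to the invariant law, there is an integer $N$ such that $\E\inner{e_r,z_N}\ge1$ for all $\omega$ and $t_0$. We have $|z_N|\le\sum_{i<N}(1+|\xi_i|)$. So a second-order expansion of the exponential gives $\lambda>0$ such that
\begin{equation}\label{Eq_flat2}
\E\,e^{-\lambda\inner{e_r,z_N}}\le1-\lambda/2\qquad\text{for all }\omega,t_0 .
\end{equation}

\emph{Step 3: outward drift in the matching annulus.} Define $j(k)$ by $4\le\sqrt2\,\rho_k2^{j(k)}<8$. It is nondecreasing and tends to infinity. Let $I_j'=[s_j,s_j+w_j/5]$ be the middle fifth of $I_j$. We claim that, for all large $k$,
\begin{equation}\label{Eq_drift}
\E\big[e^{-\lambda(|x_{k+N}|-|x|)/\rho_k}\,\big|\,x_k=x\big]\le1\qquad\text{whenever }|x|\in I'_{j(k)} .
\end{equation}
Suppose that this fails along a sequence of pairs $(k,x)$ with $k\to\infty$. After passing to a subsequence, the direction $x/|x|$, the phase $2^{j(k)}\phi(x)$ modulo $2\pi$, and the frequency $\sqrt2\rho_k2^{j(k)}/|x|\in[2,8]$ all converge. Since $\rho_k/w_{j(k)}\to0$, \eqref{Eq_grad} shows that $z\mapsto-\nabla f(x+\rho_kz)/\sigma$ converges locally uniformly to the drift in \eqref{Eq_flat}. Also $\eta_{k+i}/\rho_k\to1/\sigma$ and $\rho_{k+i}/\rho_k\to1$ for fixed $i$. Driving all the recursions by the same $N$ Gaussian vectors, we obtain $(|x_{k+N}|-|x|)/\rho_k\to\inner{e_r,z_N}$. These variables are bounded in absolute value by $\sum_{i<N}(1+|\xi_i|)$. Dominated convergence now contradicts \eqref{Eq_flat2}, and the claim is proved.

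Put $\lambda_j:=\lambda2^j/6$. Then $\lambda_{j(k)}\le\lambda/\rho_k$, so by Jensen's inequality \eqref{Eq_drift} also holds with $\lambda_{j(k)}$ in place of $\lambda/\rho_k$.

\emph{Step 4: the annuli are not crossed.} Call the steps $k$ with $j(k)=j$ stage $j$. Since $\sum_k\rho_k^2<\infty$, this stage has $O(4^j)$ steps. Let $j$ be large, and suppose that the stage starts at a radius above $s_j+w_j/5$. We estimate the probability that it reaches a radius below $s_j$.

By the Gaussian tail bound, all its steps have length at most $w_j/(50N)$, except with probability $O(4^je^{-c2^j/j^2})$. Assume this, and sample the stage at every $N$th step. If the radius falls below $s_j$, there is a first sample with radius below $s_j+w_j/50$. Before it, there is a last sample with radius above $s_j+w_j/5$. The sample following the latter has radius at least $s_j+9w_j/50$. From there, the sampled radii remain in $I_j'$ until they have dropped by at least $4w_j/25$.

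By Step 3, $e^{-\lambda_j|x_k|}$ is a supermartingale along the samples as long as their radii remain in $I_j'$. By optional stopping, such a descent from a given sample has probability at most $e^{-4\lambda_jw_j/25}$. A union bound over the samples shows that stage $j$ reaches a radius below $s_j$ with probability $O(4^je^{-c2^j/j^2})$. If it does not, the next nonempty stage starts above its own annulus, and the argument repeats.

These probabilities are summable in $j$. So for each $\zeta\in(0,1)$ there is an index $k_0$, the first of a late stage, such that
\[
\Pb\big(|x_k|\ge1\text{ for all }k\ge k_0\,\big|\,x_{k_0}=x\big)\ge1-\zeta\qquad\text{whenever }|x|\ge2 .
\]
Finally, $\Pb(|x_{k_0}|\ge2)$ is positive for every $x_1$ and tends to one as $|x_1|\to\infty$.
\end{proof}

\begin{coro}
Let $d\ge2$, and let the schedule satisfy Condition \ref{Cond}, $\sum_k\eta_k^2<\infty$ and $\eta_{k+1}/\eta_k\to1$. The following statements are equivalent.
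\begin{enumerate}
\item For every Lipschitz $f$, every starting point and every oracle satisfying Assumption \ref{Ass}, almost every bounded run of \ref{SGD} has a stationary cluster point.
\item The noise level $\sigma_k$ tends to infinity.
\end{enumerate}
\end{coro}

\begin{proof}
If $\sigma_k\to\infty$, use Theorem \ref{Thm_conv}. Otherwise use Theorem \ref{Thm_lower} with $L=\sigma_\infty/C$. For $d>2$, add $L|x'|/4$ to the function, where $x'$ collects the remaining coordinates. The two blocks evolve independently, and $x'_k$ is bounded by the argument of Step 1.
\end{proof}

\section{Conclusion}

We proved a descent inequality for the stochastic subgradient method that holds for every Lipschitz function. At a large Gaussian noise level $\sigma$, the best stationarity the method can guarantee is of order exactly $L^3/\sigma^2$. Some hypothesis on the objective, such as the chain rule, is therefore unavoidable at every fixed noise level. A slowly growing level removes the need for both the chain rule and the Sard property, in Euclidean space and over the Stiefel manifold.

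Our upper bounds use isotropic Gaussian noise, and we have not tracked how their constants depend on the dimension. We also leave open whether $\sum_k\eta_k\sigma_k^{-4}<\infty$ is necessary for all cluster points to be stationary.

\begin{thebibliography}{99}
\small

\bibitem{BJ} O.~Bencheikh and B.~Jourdain. Convergence in total variation of the Euler--Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. \emph{SIAM J. Numer. Anal.}, 60, 2022.

\bibitem{BP} J.~Bolte and E.~Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. \emph{Math. Program.}, 188, 2021.

\bibitem{BPR} J.~Bolte, E.~Pauwels and R.~R\'ios-Zertuche. Long term dynamics of the subgradient method for Lipschitz path differentiable functions. \emph{J. Eur. Math. Soc.}, published online 2022.

\bibitem{CS} E.~Chzhen and S.~Schechtman. On convergence rates of subgradient descent on semialgebraic functions. arXiv:2604.17060, 2026.

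\bibitem{Clarke} F.~H. Clarke. \emph{Optimization and Nonsmooth Analysis}. SIAM, 1990.

\bibitem{Cui} Z.~Cui, T.~Hu, B.~Gao and R.~Gu. Retraction-free nonsmooth optimization on the Stiefel manifold: subgradient and proximal landing methods. arXiv:2610.30617, 2026.

\bibitem{CMO} A.~Cutkosky, H.~Mehta and F.~Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. \emph{ICML}, 2023.

\bibitem{DD} A.~Daniilidis and D.~Drusvyatskiy. Pathological subgradient dynamics. \emph{SIAM J. Optim.}, 30, 2020.

\bibitem{Dav} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109, 1987.

\bibitem{DDKL} D.~Davis, D.~Drusvyatskiy, S.~Kakade and J.~D. Lee. Stochastic subgradient method converges on tame functions. \emph{Found. Comput. Math.}, 20, 2020.

\bibitem{ENW} Y.~M. Ermoliev, V.~I. Norkin and R.~J.-B. Wets. The minimization of semicontinuous functions: mollifier subgradients. \emph{SIAM J. Control Optim.}, 33, 1995.

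\bibitem{GM} S.~B. Gelfand and S.~K. Mitter. Recursive stochastic algorithms for global optimization in $\R^d$. \emph{SIAM J. Control Optim.}, 29, 1991.

\bibitem{HXLT} X.~Hu, N.~Xiao, X.~Liu and K.-C. Toh. A constraint dissolving approach for nonsmooth optimization over the Stiefel manifold. arXiv:2205.10500, 2022.

\bibitem{KLY} R.~Kleinberg, Y.~Li and Y.~Yuan. An alternative view: when does SGD escape local minima? \emph{ICML}, 2018.

\bibitem{Kor} G.~Kornowski. The complexity of finding stationary points in nonsmooth nonconvex optimization. arXiv:2609.17780, 2026.

\bibitem{LS} L.~Lai and M.~Song. On the diameter of subgradient sequences in o-minimal structures. arXiv:2511.06868, 2025.

\bibitem{LM} B.~Leimkuhler and C.~Matthews. Rational construction of stochastic numerical methods for molecular sampling. \emph{Appl. Math. Res. Express}, 2013.

\bibitem{Li} X.~Li, S.~Chen, Z.~Deng, Q.~Qu, Z.~Zhu and A.~M.-C. So. Weakly convex optimization over Stiefel manifold using Riemannian subgradient-type methods. \emph{SIAM J. Optim.}, 31, 2021.

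\bibitem{Rei} P.~Reimann. Brownian motors: noisy transport far from equilibrium. \emph{Phys. Rep.}, 361, 2002.

\bibitem{RZ} R.~R\'ios-Zertuche. Examples of pathological dynamics of the subgradient method for Lipschitz path-differentiable functions. \emph{Math. Oper. Res.}, 47, 2022.

\bibitem{Zhang} J.~Zhang, H.~Lin, S.~Jegelka, S.~Sra and A.~Jadbabaie. Complexity of finding stationary points of nonconvex nonsmooth functions. \emph{ICML}, 2020.

\bibitem{ZC} Q.~Zhang and A.~Cutkosky. Random scaling and momentum for non-smooth non-convex optimization. \emph{ICML}, 2024.

\end{thebibliography}

\end{document}
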